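\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\om}{\boldsymbol{\omega}}
\newcommand{\vu}{\mathbf{u}}\newcommand{\vv}{\mathbf{v}}\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}\newcommand{\vy}{\mathbf{y}}\newcommand{\vz}{\mathbf{z}}
\newcommand{\vn}{\mathbf{n}}\newcommand{\vf}{\mathbf{f}}\newcommand{\vg}{\mathbf{g}}
\newcommand{\vk}{\mathbf{k}}\newcommand{\ve}{\mathbf{e}}\newcommand{\va}{\mathbf{a}}
\newcommand{\vU}{\mathbf{U}}\newcommand{\vV}{\mathbf{V}}\newcommand{\vJ}{\mathbf{J}}
\newcommand{\vL}{\mathbf{L}}\newcommand{\vF}{\mathbf{F}}
\newcommand{\Hr}{\mathcal{H}_r}\newcommand{\Gr}{\mathcal{G}_r}
\newcommand{\sph}{\int\!\frac{d\Omega}{4\pi}\,}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\AV}[1]{\langle\!\langle #1\rangle\!\rangle}
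\numberwithin{equation}{section}

\title{Third-order helical statistics without isotropy:\\ the forced and the local 2/15-law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kurien, Taylor and Matsumoto recovered the 2/15-law of helical turbulence
numerically by averaging over directions. They asked for a proof in forced flow,
and conjectured a local law like the local 4/5-law. We answer both questions by
means of an exact identity, which comes from the angular momentum balance of a
ball and holds for every $L^3$ weak solution. The forced law follows with
explicit error bounds and no symmetry assumption. The conjectured local law is
false. The correct local limit is
$\frac{2}{15}h-\frac1{30}\nabla\cdot(|\vu|^2\om)$, where $h$ is the inviscid
limit of the helicity dissipation. We prove this whenever the third-order
regularity exponent of the velocity exceeds $1/2$, uniformly in the viscosity.
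It remains true above $1/3$ if the small scales recover mirror symmetry fast
enough, and at the Kolmogorov value $1/3$ if they also recover isotropy at any
power rate. Unforced Navier--Stokes flows show that both thresholds are sharp.
Finally, no angular weight other than the uniform one, and so no finite set of
directions, gives the law for all flows.
\end{abstract}

\section{Introduction}

A smooth ideal flow conserves its energy and also its helicity, the integral of
$\vu\cdot\om$ with $\om=\nabla\times\vu$ \citep{Moreau,Moffatt}. In turbulence
the two are thought to cascade together to small scales \citep{BFLLM,CCE}, and
each cascade fixes a third-order velocity correlation. Let $\vn$ be a unit vector
and write $\vu=\vu(\vx)$, $\vu'=\vu(\vx+r\vn)$, $\delta\vu=\vu'-\vu$ and
$\delta u_L=\vn\cdot\delta\vu$. For energy the relation is the 4/5-law
$\av{\delta u_L^3}=-\frac45\varepsilon r$ of \citet{K41}, with $\varepsilon$ the
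mean dissipation rate.

Most of Kolmogorov's assumptions have since been removed. An average over $\vn$
replaces isotropy \citep{NT,TKE}. For random forcing it is enough that viscosity
times mean energy tends to zero \citep{BCPW}. Building on \citet{DR},
\citet{Eyink} showed that the angle-averaged law holds in each space-time region
of a single flow. In the form given by \citet{Novack}, this local law needs only
that the velocity be in $L^3$.

For helicity, \citet{Chk} obtained the 2/15-law
\begin{equation}\label{law}
H_{LTT}(r\vn)\equiv\av{\delta u_L\;\vn\cdot(\vu'\times\vu)}=\tfrac{2}{15}\,h\,r^2
\end{equation}
in homogeneous isotropic turbulence (see also \citealp{LPP,Kurien}). We take $h$
to be the mean of
\[
h^\nu=\nu\,\partial_ju_i\,\partial_j\omega_i ,
\]
the dissipation rate of $\frac12\vu\cdot\om$. If $h$ is defined with $2\nu$, as
it sometimes is, the coefficient must be read as $1/15$.

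\citet{KTM}, hereafter KTM, measured $H_{LTT}$ in a forced simulation. Single
directions were far from \eqref{law}, but the mean over 73 directions came within
about $7\%$ in one snapshot and $5\%$ over time. KTM noted that the forced case
had no derivation. They also conjectured a local law for
\begin{equation}\label{Hr}
\Hr(\vx,t)=\sph\delta u_L\;\vn\cdot(\vu'\times\vu),
\end{equation}
where $d\Omega$ is the element of solid angle. The conjecture states that, on
average over any region $B$ and any short time interval,
\begin{equation}\label{conj}
\lim_{r\to0}\lim_{\nu\to0}\ \av{\Hr}_B/r^2=\tfrac2{15}\,h_B ,
\end{equation}
with $h_B$ the inviscid limit of the same average of $h^\nu$.

Later rigorous work has dealt with the local helicity balance and with mixed
velocity--vorticity laws such as that of \citet{GPP}. \citet{BT} prove a local
balance and a version of the mixed law for Euler solutions with more than half a
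derivative. \citet{IS} obtain the balance for bounded velocities in
$L^2_tH^{1/2}_x$. \citet{YWC} derive further mixed laws when the vorticity lies
in a suitable Lebesgue space. These results do not treat \eqref{Hr}, and their
hypotheses exclude a $k^{-5/3}$ spectrum, which has only a third of a derivative.
For rough solutions even the total helicity needs a generalised definition
\citep{GKN}. To our knowledge \eqref{conj} has remained open.

In the next section we derive an exact identity for $\Hr$ (Theorem~\ref{T1}) and
deduce the forced law (Theorem~\ref{T2}). We then disprove \eqref{conj} and prove
our main result (Theorem~\ref{T3}), the local law
\begin{equation}\label{main}
\lim_{r\to0}\lim_{\nu\to0}\frac{\Hr}{r^2}
=\frac2{15}\,h-\frac1{30}\,\nabla\cdot(|\vu|^2\om),
\qquad h=\lim_{\nu\to0}h^\nu ,
\end{equation}
under hypotheses that admit Kolmogorov scaling. A comparison with the 4/5-law
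shows that, for helicity, hypotheses of small-scale symmetry cannot simply be
omitted. Lastly we show that the full angle average is needed
(Theorem~\ref{T4}), and we close with two remarks on measurements.

\section{Derivations and Results}

We consider
\begin{equation}\label{NS}
\partial_t\vu+\nabla\cdot(\vu\otimes\vu)+\nabla p=\nu\nabla^2\vu+\vf,
\qquad\nabla\cdot\vu=\nabla\cdot\vf=0,
\end{equation}
in a periodic box of side $2\pi$, for $0<t<T$, and take $0<r\le1$. From now on
$\av{\cdot}$ is the box average. The integral $\iint$ and the norms
$\|\cdot\|_q$ are over space and time. A test function is smooth, periodic and
compactly supported in time. Limits of fields are taken against test functions
unless stated otherwise. Constants $C$ do not depend on $\nu$ or $r$.

\subsection{Angle-averaging and the angular momentum of a ball}

Let $K_r(\vy)=\frac{15}{8\pi r^5}(r^2-|\vy|^2)_+$, which has unit integral. An
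integration by parts gives
\begin{equation}\label{omr}
\om_r(\vx)\equiv K_r*\om
=\frac{15}{4\pi r^5}\int_{|\vy|<r}\vy\times\vu(\vx+\vy)\,d\vy .
\end{equation}
Thus the solenoidal field $\om_r$ is a multiple of the angular momentum of the
ball of radius $r$ about $\vx$. In terms of the spherical Bessel functions $j_m$,
the Fourier multiplier of $K_r$ is
\begin{equation}\label{Khat}
\hat K=15j_2(\rho)/\rho^2,\qquad \rho=r|\vk|,\qquad
\rho j_2(\rho)=(3\rho^{-2}-1)\sin\rho-3\rho^{-1}\cos\rho .
\end{equation}

\begin{theorem}\label{T1}
Let $\vu\in L^3$, $p\in L^{3/2}$ solve \eqref{NS} in the sense of distributions,
with $\nu\ge0$ and $\vf\in L^2$. Then for every $r$,
\begin{multline}\label{id}
\partial_t(\vu\cdot\om_r)+\nabla\cdot[\vu(\vu\cdot\om_r)+p\,\om_r]
=-\frac{15}{r^2}\Hr\\
+\nu(\om_r\cdot\nabla^2\vu+\vu\cdot\nabla^2\om_r)
+\vf\cdot\om_r+\vu\cdot\nabla\times(K_r*\vf).
\end{multline}
Here $\om_r\cdot\nabla^2\vu$ acts on a test function $\phi$ as
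$\iint\vu\cdot\nabla^2(\phi\,\om_r)$.
\end{theorem}

Pairing a field with a filtered one is the method of \citet{DR}, and
\citet{Novack} used kernels with a sharp spherical edge for the energy laws. The
angular momentum of a large volume of fluid appears in Landau's account of the
Loitsyansky integral \citep{LL}.

\begin{proof}
For a symmetric tensor field $\Pi$ the divergence theorem gives
\[
\int_{|\vy|<r}\vy\times(\nabla\cdot\Pi)(\vx+\vy)\,d\vy
=4\pi r^3\sph\vn\times\Pi(\vx+r\vn)\vn .
\]
By density this holds for $\Pi\in L^{3/2}$ as an identity of distributions in
$\vx$. Take $\Pi=\vu\otimes\vu+pI$. The pressure exerts no torque on a sphere, so
\begin{equation}\label{dt}
\partial_t\om_r=-\frac{15}{r^2}\sph(\vn\cdot\vu')\,\vn\times\vu'
+\nu\nabla^2\om_r+\nabla\times(K_r*\vf).
\end{equation}
Differentiating \eqref{omr} and using the divergence theorem again,
\begin{equation}\label{dx}
\partial_j(\om_r)_i=\frac{15}{r^2}\sph n_j(\vn\times\vu')_i
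-\frac{15}{4\pi r^5}\,\epsilon_{ijl}\int_{|\vy|<r}u_l(\vx+\vy)\,d\vy .
\end{equation}
The last term is antisymmetric in $i,j$. Hence
\begin{equation}\label{uu}
u_iu_j\partial_j(\om_r)_i=\frac{15}{r^2}\sph(\vn\cdot\vu)\;\vn\cdot(\vu'\times\vu).
\end{equation}

Equations \eqref{omr} and \eqref{dx} show that $\om_r,\nabla\om_r\in L^3$. Since
$\hat K=O(\rho^{-3})$ we have $\nabla^2\om_r\in L^2$, and then
$\partial_t\om_r\in L^{3/2}$ by \eqref{dt}. Mollifications of $\phi\,\om_r$
converge in these norms, so $\phi\,\om_r$ may be used to test \eqref{NS}:
\begin{multline*}
\iint\Big\{\partial_t\phi\;\vu\cdot\om_r+\nabla\phi\cdot[\vu(\vu\cdot\om_r)+p\,\om_r]
+\nu\,\vu\cdot\nabla^2(\phi\,\om_r)+\phi\,\vf\cdot\om_r\\
+\phi\,[\vu\cdot\partial_t\om_r+u_iu_j\partial_j(\om_r)_i]\Big\}=0 .
\end{multline*}
Insert \eqref{dt} and \eqref{uu} in the last bracket. The two sphere integrals
add up to $-15\Hr/r^2$, which gives \eqref{id}.
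\end{proof}

In a box average, exchanging the two points changes
$(\vn\cdot\vu')\,\vn\cdot(\vu'\times\vu)$ into
$-(\vn\cdot\vu)\,\vn\cdot(\vu'\times\vu)$. So \eqref{uu} also gives the kinematic
relation
\begin{equation}\label{flux}
\av{\Hr}=-\tfrac2{15}\,r^2\av{u_iu_j\partial_j(\om_r)_i}.
\end{equation}

\subsection{Forced flow and the viscous range}

The box average of \eqref{id} is
\begin{equation}\label{box}
\frac{\av{\Hr}}{r^2}=\frac2{15}\Big[\av{\vf\cdot\om_r}+\nu\av{\vu\cdot\nabla^2\om_r}
-\frac12\frac d{dt}\av{\vu\cdot\om_r}\Big].
\end{equation}
We apply it in two settings.

(a) The force is bounded in $H^3$ uniformly in time. It may depend on the flow,
as in KTM. The velocity is a Leray solution with bounded energy, and
$\AV{\cdot}$ is the box and long-time average, taken with a generalised limit if
necessary. Put
\[
h_{\rm in}=\AV{\vu\cdot\nabla\times\vf},\qquad
\Phi=\AV{|\vu|^2}^{1/2}\AV{|\nabla^3\vf|^2}^{1/2}.
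\]

(b) The force is white in time, $\vf=\sum_m\vg_m(\vx)\dot W_m$, with finitely
many smooth solenoidal $\vg_m$ and independent Brownian motions $W_m$. The
velocity is a statistically stationary weak solution with $\AV{|\vu|^3}<\infty$,
where $\AV{\cdot}$ is now the box and ensemble average. Put
\[
h_{\rm in}=\tfrac12\sum_m\av{\vg_m\cdot\nabla\times\vg_m},\qquad
\Phi=\tfrac12\sum_m\av{|\vg_m|^2}^{1/2}\av{|\nabla^3\vg_m|^2}^{1/2}.
\]

In each case $h_{\rm in}$ is the mean injection rate. It equals the mean of
$h^\nu$ whenever the steady helicity budget holds, but it is defined for weak
solutions as well. Let $S_2(r)=\sph\AV{|\delta\vu|^2}$.

\begin{theorem}\label{T2}
In both settings, for every $\nu>0$ and every $r$,
\begin{equation}\label{forced}
\left|\frac{\AV{\Hr}}{r^2}-\frac2{15}h_{\rm in}\right|
\le\frac{\Phi\,r^2}{105}+\frac{2\nu S_2(r)}{r^3}.
\end{equation}
\end{theorem}

\begin{proof}
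In (a), $|\av{\vu\cdot\om_r}|\le C\av{|\vu|^2}/r$ is bounded, so the last term
of \eqref{box} averages to zero. Since $\int y_1^2K_r\,d\vy=r^2/7$, we have
$0\le1-\hat K\le\rho^2/14$. The Cauchy--Schwarz inequality then gives
$|\AV{\vf\cdot\om_r}-h_{\rm in}|\le\Phi r^2/14$.

For the viscous term we use
\begin{equation}\label{bessel}
|\rho j_2(\rho)|\le2(1-j_0(\rho)).
\end{equation}
For $\rho\le2.8$ the left side is at most $\rho^3/15$, because $|\hat K|\le1$,
and the right side is at least $\frac13\rho^2(1-\rho^2/20)\ge\rho^3/15$. For
$\rho\ge2.8$ the left side is at most $(1+3\rho^{-2}+9\rho^{-4})^{1/2}<1.25$ by
\eqref{Khat}, and the right side is at least $2(1-1/\rho)>1.25$. Therefore
\[
|\av{\vu\cdot\nabla^2\om_r}|\le\frac{15}{r^3}\sum_\vk|\rho j_2(\rho)|\,|\hat\vu_\vk|^2
\le\frac{15}{r^3}\sum_\vk2(1-j_0(\rho))|\hat\vu_\vk|^2
=\frac{15}{r^3}\sph\av{|\delta\vu|^2}.
\]
This proves \eqref{forced} in case (a).

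In (b), apply It\^o's formula to the part of $\av{\vu\cdot\om_r}$ carried by
$|\vk|\le N$, take expectations, and let $N\to\infty$. The cubic term converges
by dominated convergence if the truncation is made with a smooth multiplier,
since $\nabla\om_r$ is controlled in $L^3$ by $\vu$. Its limit is identified by
\eqref{flux}. We obtain the mean of \eqref{box} with no time derivative and with
$\av{\vf\cdot\om_r}$ replaced by
$\frac12\sum_m\av{\vg_m\cdot\nabla\times K_r*\vg_m}$. The same two estimates
apply.
\end{proof}

In case (b), $h_{\rm in}$ and $\Phi$ are fixed by the force, and
$S_2\le4\AV{|\vu|^2}$. Suppose that $h_{\rm in}\ne0$ and
$\nu\AV{|\vu|^2}\to0$, the condition used for the 4/5-law by \citet{BCPW}. Then
the 2/15-law holds with vanishing relative error for
$(\nu\AV{|\vu|^2})^{1/3}\ll r\ll1$. In either case, if
$S_2\le C(\varepsilon r)^{2/3}$, the viscous error is negligible for
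$r\gg(\nu^3\varepsilon^2/|h_{\rm in}|^3)^{1/7}$. This is the scale found
dimensionally by \citet{DG}. It appears here as a worst case, since the bound
allows every mode to be maximally helical.

\subsection{Failure of the conjectured local law}\label{s:false}

For a smooth field $\delta\vu=r(\vn\cdot\nabla)\vu+O(r^2)$. The mean of
$n_in_jn_kn_l$ over the sphere is
$(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})/15$.
Writing $\partial_ju_k=S_{jk}+\frac12\epsilon_{jkm}\omega_m$, with $S$ symmetric
and traceless, we find that uniformly in $\vx$
\begin{equation}\label{smooth}
\frac{\Hr}{r^2}\to\frac2{15}\,\epsilon_{ikl}S_{ij}(\partial_ju_k)u_l
=-\frac1{15}\,\om\cdot S\vu=-\frac1{30}\nabla\cdot(|\vu|^2\om).
\end{equation}
Now take the unforced Beltrami solution
\begin{equation}\label{abc}
\vu^\nu=\om^\nu=e^{-\nu t}(\sin x_3,\ \sin x_1+\cos x_3,\ \cos x_1).
\end{equation}
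Here $h^\nu=O(\nu)$ uniformly, so $h_B=0$ for every $B$. But \eqref{smooth} gives
\[
\lim_{r\to0}\lim_{\nu\to0}\Hr/r^2=-\tfrac1{15}\cos x_1\sin x_3\,(\cos x_3-\sin x_1),
\]
which equals $-1/30$ at $x_1=0$, $x_3=\pi/4$. Hence \emph{\eqref{conj} is false}
on a small ball about such a point.

No other cubic two-point correlation avoids the difficulty. A
rotation-invariant pseudoscalar polynomial in $\vn,\vu,\vu'$ that is cubic in the
velocities has the form
$(c\,\vn\cdot\vu+c'\,\vn\cdot\vu')\,\vn\cdot(\vu'\times\vu)$. Add a constant
$\vU$ to the velocity. By \eqref{dx}, the part of the angle average quadratic in
$\vU$ is $(c+c')r^2U_iU_j\partial_j(\om_r)_i/15$. If the average is to be
$o(r^2)$ for every Galilean transform of \eqref{abc}, then $c=-c'$. The
correlation is then a multiple of \eqref{Hr}, and the multiple must be zero.

\subsection{The local 2/15-law}

Let $\vu^\nu$ be smooth solutions of \eqref{NS}, with forces bounded in
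$L^2_tH^2_x$, that converge in $L^3$ to $\vu$ along a sequence $\nu\to0$. Write
$\delta_\vy\vu=\vu(\vx+\vy)-\vu(\vx)$. We use three conditions on the increments
of $\vu^\nu$. All are uniform in $\nu$, and we omit the superscript in stating
them.

\medskip\noindent
\textbf{(S)} \emph{Scaling.} For some $0<\sigma<1$ and all $\vy$,
$\ \|\delta_\vy\vu\|_3\le C|\vy|^\sigma$.

\medskip\noindent
\textbf{(M)} \emph{Recovery of mirror symmetry.} For some $0<\alpha\le1$ with
$\gamma\equiv1+\alpha-2\sigma\ge0$, the parity-odd tensor
$\Theta=\delta_\vy\vu\otimes\delta_\vz\vu-\delta_{-\vy}\vu\otimes\delta_{-\vz}\vu$
satisfies
\[
\Big|\iint\Psi\,\Theta\Big|\le C\ell^{2\sigma}(\kappa\ell)^\gamma\|\Psi\|_3
=C\ell^{1+\alpha}\kappa^\gamma\|\Psi\|_3
\]
whenever $|\vy|,|\vz|\le\ell$, $\kappa\ge1$, and the scalar weight $\Psi$ has no
spatial wavenumbers above $\kappa$.

\medskip\noindent
\textbf{(I)} \emph{Recovery of isotropy.} For some $0<\zeta\le1$, every test
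function $\psi$, and each of the three half-turns $Q$ about the coordinate axes,
\[
\Big|\iint\psi\,\big(\delta_{\vy_1}\vu\otimes\delta_{\vy_2}\vu\otimes\delta_{\vy_3}\vu
-Q\delta_{Q\vy_1}\vu\otimes Q\delta_{Q\vy_2}\vu\otimes Q\delta_{Q\vy_3}\vu\big)\Big|
\le C_\psi\ell^{1+\zeta}
\]
whenever all $|\vy_i|\le\ell$.

\medskip
Only $\ell\le1$ is a restriction, since $\|\vu\|_3$ is bounded. By H\"older's
inequality, \emph{(S) implies (I) when $\sigma>1/3$, and also implies (M), with
$\gamma=0$, when $\sigma>1/2$.} Condition (M) says that the relative handedness
of eddies of size $\ell$, averaged over a distance $1/\kappa$, is at most
$C(\kappa\ell)^\gamma$. At $\sigma=1/3$ it asks for some $\gamma>1/3$. The
joint-cascade phenomenology suggests $\gamma=1$, that is $\alpha=2/3$
\citep{BFLLM,CCE}, and the argument of \citet{Lumley} suggests $\zeta=2/3$. These
values serve only as motivation.

Define the corrected statistic
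\begin{equation}\label{G}
\Gr=\frac{\Hr}{r^2}+\frac1{30}\nabla\cdot(|\vu|^2\om_r).
\end{equation}

\begin{theorem}\label{T3}
Assume (S), (M) and (I). Put $b=\max(0,1-3\sigma)$ and suppose $\alpha\zeta>b$,
which is automatic for $\sigma\ge1/3$. Let
$\beta=(\alpha\zeta-b)/(1+\alpha+\zeta+b)$.
\begin{enumerate}
\item[(i)] For every test function $\phi$,
\begin{equation}\label{rate}
\Big|\iint\phi\,\big(\Gr[\vu^\nu]-\tfrac2{15}h^\nu\big)\Big|
\le C_\phi\,(r^\beta+\nu r^{2\sigma-3}).
\end{equation}
\item[(ii)] Let $m$ be smooth, with unit integral and support in $(\frac12,1)$.
If $\Gr$ is replaced by $\int m(s)\,\mathcal G_{sr}\,ds$, the term
$\nu r^{2\sigma-3}$ may be replaced by $\nu(r^{\alpha-2}+r^{2\sigma-2})$.
\item[(iii)] The distributions $h=\lim_{\nu\to0}h^\nu$ and
$|\vu|^2\om\equiv\lim_{r\to0}|\vu|^2\om_r=\lim_{\nu\to0}|\vu^\nu|^2\om^\nu$
exist, and the local law \eqref{main} holds.
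\end{enumerate}
\end{theorem}

For $\sigma=1/3$ and $\alpha=2/3$ the viscous error in (ii) is of order
$\nu r^{-4/3}$, so the law extends down to the Kolmogorov scale. The existence of
$h$ is a conclusion, although $h^\nu$ has no sign and the energy budget does not
bound it.

The work lies in controlling the helicity stored and transported at scales below
$r$. Scaling alone bounds the contribution of scale $\ell$ by $\ell^{2\sigma-1}$,
which is useless for $\sigma\le1/2$.

\begin{lemma}
Under the hypotheses of Theorem~\ref{T3}, let $\vw=\om^\nu-\om^\nu_r$ and let $X$
be any of
\[
\vu^\nu\otimes\vw,\qquad\vu^\nu(\vu^\nu\cdot\vw),\qquad|\vu^\nu|^2\vw,\qquad p^\nu\vw,
\]
where $p^\nu$ has zero mean. Then $|\iint\psi X|\le C_\psi r^\beta$ for every test
function $\psi$.
\end{lemma}

We use the frequency decomposition of \citet{Bony}, which was applied to helicity
by \citet{CCFS} and \citet{BT}. The idea that control of one resonant quadratic
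term lowers a threshold from $1/2$ to $1/3$ is familiar from paracontrolled
calculus \citep{GIP}.

\begin{proof}
We drop the superscript $\nu$.

\emph{Step 1: bands and kernels.} Let $P_\kappa$ have multiplier
$\vartheta(|\vk|/\kappa)$, where $\vartheta$ is smooth, equal to $1$ on
$[0,\frac12]$ and zero on $[1,\infty)$. Then $\vw=\sum_\lambda\vw_\lambda$ over
$\lambda=1,2,4,\dots$, where $\vw_\lambda=(P_{2\lambda}-P_\lambda)\vw$ has
wavenumbers in $[\lambda/2,2\lambda]$. Put $e_\lambda=\min(1,\lambda r)$. Since
$0<\beta<1$, we have $\sum_\lambda e_\lambda\lambda^{-\beta}\le Cr^\beta$. It is
therefore enough to bound the contribution of $\vw_\lambda$ by
$C_\psi e_\lambda\lambda^{-\beta}$.

Say that a kernel $g$ on $\mathbb R^3$ has \emph{size $A$ at wavenumber
$\lambda$} if $\int(1+\lambda|\vy|)^2|g|\,d\vy\le A$. It then has size $A$ at
every smaller wavenumber. We claim that
\begin{equation}\label{wk}
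\vw_\lambda=\int\vg_\lambda(\vz)\times\delta_\vz\vu\,d\vz ,
\end{equation}
where $\vg_\lambda$ is the gradient of a radial function and has size
$C\lambda e_\lambda$ at wavenumber $\lambda$. The form is clear, since
$\vw_\lambda$ is the curl of a radial filter of $\vu$. For the size, rescale to
$\lambda=1$, which produces the factor $\lambda$. The kernel becomes
$\vg-K_R*\vg$, where $R=\lambda r$ and $\vg$ is a fixed Schwartz function with
Fourier support in an annulus. For $R\le1$ its size is at most $CR$ by the mean
value theorem. For $R\ge1$ write $\vg=\nabla^2\tilde\vg$ with $\tilde\vg$
Schwartz. The measure $\nabla^2K_R$ has total variation $30/R^2$ and support in
$|\vy|\le R$. So $K_R*\vg=(\nabla^2K_R)*\tilde\vg$ has size at most
$C(1+R)^2/R^2\le C$. This proves the claim. In particular
$\|\vw_\lambda\|_3\le C\lambda e_\lambda$.

Fix $0<\theta<1$, put $\Lambda=\lambda^{1-\theta}/8$, and split
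\[
\vu=\va+\vv,\qquad\va=P_{\lambda/8}\vu=\va_0+\va_1,\qquad\va_0=P_\Lambda\vu .
\]
The fields $\vv$ and $\va_1$ are integrals of $\delta_\vy\vu$ against radial
kernels of size $C$, at wavenumbers $\lambda$ and $\Lambda$ respectively.

Since $-\nabla^2p=\partial_i\partial_j(u_iu_j)$, we have $\|p\|_{3/2}\le C$ and
\[
p_\lambda\equiv(P_{8\lambda}-P_{\lambda/4})p
=\int\partial_i\partial_jq_\lambda(\vy)\,\delta_\vy u_i\,\delta_\vy u_j\,d\vy .
\]
Here $q_\lambda$ is a radial Schwartz function whose Hessian has size $C$ at
wavenumber $\lambda$. The terms containing $\vu(\vx)$ in the last integral
vanish, by integration by parts and incompressibility.

\emph{Step 2: oscillating terms.} The fields
$\va\otimes\vw_\lambda$, $\va\otimes\va\otimes\vw_\lambda$ and
$(p-p_\lambda)\vw_\lambda$ have no wavenumbers below $\lambda/4$, and their $L^1$
norms are at most $C\lambda e_\lambda$. They pair only with
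$\psi-P_{\lambda/4}\psi$, which is uniformly $O(\lambda^{-2})$. Their
contribution is at most $C_\psi e_\lambda\lambda^{-1}$.

\emph{Step 3: terms controlled by mirror symmetry.} The product
$\vv\otimes\vw_\lambda$ is an integral of $\delta_\vy\vu\otimes\delta_\vz\vu$
against a kernel even in $\vy$ and odd in $\vz$. We may therefore replace that
tensor by $\Theta/2$. Apply (M) with $\ell=\max(|\vy|,|\vz|)$, and note that
$(\lambda\ell)^{1+\alpha}\le(1+\lambda|\vy|)^2(1+\lambda|\vz|)^2$. This gives
\begin{equation}\label{Mband}
\Big|\iint\Psi\,\vv\otimes\vw_\lambda\Big|
\le Ce_\lambda\lambda^{-\alpha}\kappa^\gamma\|\Psi\|_3
\end{equation}
for $\Psi$ with no wavenumbers above $\kappa\ge1$.

Let $D_1=P_1$ and $D_\mu=P_\mu-P_{\mu/2}$ for $\mu=2,4,\dots$. The norms
$\|D_{\mu'}\psi\|_\infty$ decay faster than any power of $\mu'$. Summing
\eqref{Mband} over $\Psi=D_{\mu'}\psi$ and adding Step 2,
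\begin{equation}\label{quad}
\Big|\iint\psi\,\vu\otimes\vw_\lambda\Big|\le C_\psi e_\lambda\lambda^{-\alpha}.
\end{equation}
As $\beta\le\alpha$, this settles the first choice of $X$.

Next, $\va_0=\sum_{\mu\le\lambda^{1-\theta}}P_\Lambda D_\mu\vu$, and
$\|P_\Lambda D_\mu\vu\|_3\le C\mu^{-\sigma}$ by (S). Take for $\Psi$ a component
of $(D_{\mu'}\psi)P_\Lambda D_\mu\vu$, which has no wavenumbers above $2\mu\mu'$.
Sum over $\mu'$ and $\mu$. Since $\gamma-\sigma\le\alpha+b$,
\begin{equation}\label{sweep}
\Big|\iint\psi\,\va_0\otimes\vv\otimes\vw_\lambda\Big|
\le C_\psi e_\lambda\lambda^{-\alpha}\sum_{\mu\le\lambda^{1-\theta}}\mu^{\gamma-\sigma}
\le C_\psi e_\lambda\lambda^{-\theta\alpha+(1-\theta)b}.
\end{equation}

\emph{Step 4: terms controlled by isotropy.} What remains of the three cubic
choices of $X$ is a finite sum of vector fields $\vF$. Each is either
$p_\lambda\vw_\lambda$ or a contraction of
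$\vv\otimes\vv\otimes\vw_\lambda$ or $\va_1\otimes\vv\otimes\vw_\lambda$. By
Step 1, $\vF$ is an integral of a product of three increments against kernels
whose sizes at wavenumber $\Lambda$ have product at most $C\lambda e_\lambda$.

Replace every increment $\delta_\vy\vu$ by $Q\delta_{Q\vy}\vu$. Because
$Q=Q^{-1}$ is a proper rotation and the kernels are isotropic, this sends
$\vv,\va_1,\vw_\lambda,p_\lambda$ to $Q\vv,Q\va_1,Q\vw_\lambda,p_\lambda$. It
therefore sends $\vF$ to $Q\vF$, and (I) gives
$|\iint\psi(\vF-Q\vF)|\le C_\psi\lambda e_\lambda\Lambda^{-1-\zeta}$. The three
half-turns sum to $-I$, so $4\vF=\sum_Q(\vF-Q\vF)$. Hence
\begin{equation}\label{iso}
\Big|\iint\psi\,\vF\Big|\le C_\psi e_\lambda\lambda^{-\zeta+\theta(1+\zeta)}.
\end{equation}
With $\theta=(\zeta+b)/(1+\alpha+\zeta+b)$, the exponents in \eqref{sweep} and
\eqref{iso} both equal $-\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
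Put $\vJ[\vw]=\vu(\vu\cdot\vw)+(p-\frac12|\vu|^2)\vw$. A smooth solution obeys
the classical balance
\begin{equation}\label{classical}
\partial_t(\vu\cdot\om)+\nabla\cdot\vJ[\om]
=\nu\nabla^2(\vu\cdot\om)-2h^\nu+\vf\cdot\om+\vu\cdot\nabla\times\vf .
\end{equation}
Subtract \eqref{id}. With $\vw=\om-\om_r$,
\begin{multline}\label{diff}
15\,\Gr-2h^\nu=\partial_t(\vu\cdot\vw)+\nabla\cdot\vJ[\vw]
-\vf\cdot\vw-\vu\cdot\nabla\times(\vf-K_r*\vf)\\
-\nu\nabla^2(\vu\cdot\om)+\nu(\om_r\cdot\nabla^2\vu+\vu\cdot\nabla^2\om_r).
\end{multline}
Test with $\phi$. The first two terms on the right are $O(r^\beta)$ by the Lemma.
The force terms are $O(r)$, once the curl and the filter in $\vf\cdot\vw$ are
moved onto $\phi\vf$. The Lemma at $r=1$ bounds
$\iint(\nabla^2\phi)\,\vu\cdot\om$, so the next term is $O(\nu)$. The last term
gives
\begin{equation}\label{visc}
\nu\iint\big[2\phi\,\vu\cdot\nabla^2\om_r+2\vu\cdot(\nabla\phi\cdot\nabla)\om_r
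+(\nabla^2\phi)\,\vu\cdot\om_r\big].
\end{equation}

Suppose a Fourier multiplier $M$ is bounded by $Cr^{-l}(1-j_0(r|\vk|))$.
Parseval's identity, the Cauchy--Schwarz inequality and (S) give
\[
\Big|\iint\psi\,\vu\cdot M\vu\Big|
\le Cr^{-l}\sup_{|\vy|=r}\|\delta_\vy(\psi\vu)\|_2\,\sup_{|\vy|=r}\|\delta_\vy\vu\|_2
\le C_\psi r^{2\sigma-l}.
\]
By \eqref{bessel} this applies to the first term of \eqref{visc} with $l=3$. It
applies to the other two with $l=2$, since $|j_2|\le C(1-j_0)$ and
$|\vk|\le|\vk|^2$ on the lattice. This proves (i).

For (ii) only the first term of \eqref{visc} needs a better estimate. The kernel
$\int m(s)K_s\,ds$ is smooth, radial and compactly supported, so its Fourier
transform is a Schwartz function. The band $\lambda$ of
$\int m(s)\nabla^2\om_{sr}\,ds$ therefore has the form \eqref{wk}, with
$e_\lambda$ replaced by $\lambda^2(1+\lambda r)^{-3}$. The proof of \eqref{quad}
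now bounds the term by
$C_\phi\nu\sum_\lambda\lambda^{2-\alpha}(1+\lambda r)^{-3}\le C_\phi\nu r^{\alpha-2}$.

For (iii), fix $r$. Convergence in $L^3$ implies that $\Hr[\vu^\nu]\to\Hr[\vu]$
and $|\vu^\nu|^2\om^\nu_r\to|\vu|^2\om_r$ in $L^1$. By \eqref{rate},
\[
\limsup_{\nu\to0}\Big|\iint\phi\,\big(\Gr[\vu]-\tfrac2{15}h^\nu\big)\Big|\le C_\phi r^\beta .
\]
Since $r$ is arbitrary, $\iint\phi\,h^\nu$ is a Cauchy sequence. Thus $h^\nu$
converges to a distribution $h$, and $\Gr[\vu]\to\frac2{15}h$. The same argument,
with the Lemma in place of \eqref{rate}, shows that the two limits defining
$|\vu|^2\om$ exist and agree. Now \eqref{main} follows from \eqref{G}.
\end{proof}

The last argument also defines $\vu\otimes\om$, and with it the vortex stretching
$s_i=\partial_j(u_i\omega_j)$. The hypotheses and $h$ are Galilean invariant,
while a boost by $\vU$ adds $2\vU\cdot\mathbf s$ to $\nabla\cdot(|\vu|^2\om)$. If
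$\mathbf s\ne0$, the uncorrected law can therefore hold only for $\vU$ in one
plane. So the failure in \S\ref{s:false} is not peculiar to laminar flow. It
occurs, in almost every frame, for every flow covered by Theorem~\ref{T3} whose
vortex stretching does not vanish identically.

\subsection{Comparison with the local 4/5-law}

The local 4/5-law holds for every strong $L^3$ limit of smooth solutions. The
following two unforced examples show that Theorem~\ref{T3} has no such extension.

\medskip\noindent
\emph{Condition (M) cannot be dropped at $\sigma=1/2$.} For integers $N\to\infty$
take $\nu=N^{-2}$ and
\[
\vu^\nu=N^{-1/2}e^{-t}(\sin Nx_3,\ \cos Nx_3,\ 0).
\]
This solves \eqref{NS} and satisfies (S) with $\sigma=1/2$, hence also (I). The
limit is $\vu=0$, so $\Gr[\vu]=0$. Yet $\om^\nu=N\vu^\nu$ and
$h^\nu=\nu N^3|\vu^\nu|^2=e^{-2t}$.

\medskip\noindent
\emph{Condition (I) cannot be dropped at $\sigma=1/3$, even if (M) holds with
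$\gamma=1$.} \citet{Gav} constructed a smooth axisymmetric steady Euler flow
$(\vV,P)$, with velocity and pressure supported in an arbitrarily thin solid
torus. When the cut-off in his construction is non-negative, the swirl has one
sign and is not identically zero. Thus
\[
\vL=\int\vx\times\vV\,d\vx\ne0,\qquad E=\tfrac12\int|\vV|^2d\vx>0 .
\]
We place the torus in $\frac12<|\vx|<1$. As in \citet{CLV}, rescaled copies with
disjoint supports may be added. With $\ell_j=2^{-j^2}$ put
\[
\vu=\sum_{j\ge1}\ell_j^{-2/3}\vV(\vx/\ell_j),\qquad
p=\sum_{j\ge1}\ell_j^{-4/3}P(\vx/\ell_j).
\]
The series converge in $L^3$ and $L^{3/2}$ to a steady weak Euler solution in the
box $[-\pi,\pi]^3$.

Each partial sum is a smooth steady solution. If an Euler solution is smooth on
$[0,T]$, then so is the Navier--Stokes solution with the same data for small
$\nu$, and it converges in any fixed Sobolev norm \citep{Con}. Hence we can choose
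$\nu_N\to0$ so that the solution starting from the $N$th partial sum stays within
$1/N$ of it in $C^2$ and has $|h^{\nu_N}|\le1/N$. Then $\vu^\nu\to\vu$ in $L^3$,
$h=0$, and
\[
|\nabla^l\vu^\nu|\le C|\vx|^{-2/3-l},\qquad l=0,1,2 .
\]

To check (S) and (M), let $|\vy|,|\vz|\le\ell\le1$ and split the box at
$|\vx|=2\ell$. In the outer part use Taylor's formula, whose leading terms cancel
in $\Theta$. At each time,
\begin{align*}
\int|\delta_\vy\vu^\nu|^3d\vx&\le C\int_{|\vx|<3\ell}|\vx|^{-2}d\vx
+C\ell^3\int_{|\vx|>2\ell}|\vx|^{-5}d\vx\le C\ell,\\
\int|\Theta|\,d\vx&\le C\int_{|\vx|<3\ell}|\vx|^{-4/3}d\vx
+C\ell^3\int_{|\vx|>2\ell}|\vx|^{-13/3}d\vx\le C\ell^{5/3}.
\end{align*}
The first bound is (S) with $\sigma=1/3$. The second gives (M) with $\gamma=1$,
by Bernstein's inequality $\sup_\vx|\Psi|\le C\kappa(\int|\Psi|^3d\vx)^{1/3}$.

It remains to show that $\Gr[\vu]$ does not tend to zero. Choose $\phi$ equal to
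$\chi(t)\,\vL\cdot\vx$ on the unit ball, with $\int\chi\,dt=1$. Theorem~\ref{T1}
gives
\[
15\iint\phi\,\Gr=\vL\cdot\int\vJ[\om_r]\,d\vx .
\]
Fix $R>2$ and let $r=R\ell_N$ with $N\to\infty$.

On a ring $j<N$, the ball in \eqref{omr} meets no other ring. By scaling, this
ring contributes the value of $\int\vJ[\om_s]\,d\vx$ for $\vV$ at $s=r/\ell_j$.
That value is $O(s)$, because the current $\vJ[\om]$ of $\vV$ is solenoidal by
\eqref{classical} and has compact support, so that its integral is zero. These
rings contribute $O(\ell_N/\ell_{N-1})$ in all, which tends to zero.

On a ring $j\ge N$, the ball contains all the rings $j\ge N$ and meets no others.
Since $\int\vV\,d\vx=0$, the field $\om_r$ is there the constant
$\frac{15}{4\pi r^5}\vL\sum_{j\ge N}\ell_j^{10/3}$. Multiplying the steady Euler
equation by $\vx$ and integrating gives $\int(\vV\otimes\vV+PI)\,d\vx=0$. So only
the term $-\frac12|\vu|^2\om_r$ of $\vJ$ contributes, and the energy of these
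rings is $E\sum_{j\ge N}\ell_j^{5/3}$. It follows that
\[
\lim_{N\to\infty}\iint\phi\,\mathcal G_{R\ell_N}=-\frac{E\,|\vL|^2}{4\pi R^5}.
\]
This depends on $R$, so $\Gr$ has no limit at all. The obstruction is a spatial
current of helicity carried by arbitrarily small anisotropic eddies.

\medskip
On the other hand, (M) and (I) together do not force more than a third of a
derivative. Consider the shear flow
$u_1=\sum_{j\ge2}\lambda_j^{-1/3}e^{-\nu\lambda_j^2t}\cos\lambda_jx_3$, with
$\lambda_j=2^{j^2}$, whose limit has exponent exactly $1/3$. The mean of $\Theta$
vanishes, and apart from the mean only modes with $\lambda_j\le2\kappa$ are seen
by $\Psi$. These give $O(\ell^3\kappa^{7/3})$, which proves (M) with $\gamma=1$
for $\kappa\ell\le1$; for $\kappa\ell\ge1$ use H\"older's inequality. In a product
of three modes, the total wavenumber is at least half that of one factor. The
decay of $\hat\psi$ makes the sum over that factor $O(\ell)$, and the other two
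give $O(\ell^{2/3})$. So (I) holds with $\zeta=2/3$.

\subsection{The use of finitely many directions}

The box average $H_{LTT}(r\vn)$ is even in $\vn$. Any scheme that averages over
directions is thus described by an even probability measure $\mu$ on the sphere.

\begin{theorem}\label{T4}
Suppose $\mu$ is not uniform, and let $0<\sigma<1$. There is a steady Euler flow
$\vu$ with zero mean and H\"older exponent $\sigma$ such that $\av{\Hr}=0$ for all
$r$, but
\[
\Big|r^{-2}\int H_{LTT}(r\vn)\,d\mu(\vn)\Big|\ge c\,r^{2\sigma-2}
\]
for some $c>0$ along a sequence $r\to0$. This flow is the uniform limit of the
unforced Navier--Stokes solutions that start from it, and these have
$\av{h^\nu}=0$.
\end{theorem}

\begin{proof}
We first find $\vk\in\mathbb Z^3\setminus\{0\}$, a unit vector $\ve\perp\vk$ and
$R>0$ such that, with $\hat\vk=\vk/|\vk|$,
\[
A(R)\equiv\int(\vn\cdot\hat\vk)(\vn\cdot\ve)\,[1-\cos(R\,\vn\cdot\vk)]\,d\mu\ne0 .
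\]
Suppose there are none. Expand in $R$ and use the density of lattice directions.
Then $\mu$ annihilates every rotation of $n_1n_3^{2l+1}$ for $l\ge1$. The
polynomial $x_1x_3^{2l+1}$ is not divisible by $|\vx|^2$, so it has a non-zero
spherical harmonic component of degree $2l+2$. For $l=1$ it also has one of
degree $2$, because $n_1n_3\cdot n_1n_3^3\ge0$. The spaces of harmonics are
irreducible and inequivalent under rotations. Hence $\mu$ annihilates all
harmonics of positive even degree. Being even, $\mu$ is then uniform, a
contradiction.

Put $\xi=\vk\cdot\vx$, $\lambda_j=2^{j^2}$ and
\[
\vu=(1+\cos\xi)\,g(\xi)\,\ve+\cos\xi\;\hat\vk\times\ve,\qquad
g(\xi)=\sum_{j\ge2}\lambda_j^{-\sigma}\cos\lambda_j\xi .
\]
The lacunary series $g$ has H\"older exponent $\sigma$. The flow is perpendicular
to $\vk$ and depends only on $\xi$, so the nonlinear term vanishes. Thus
$\av{\Hr}=0$ by \eqref{flux}, and $\vu^\nu$ solves the heat equation. Its two
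components share no Fourier mode, so $\av{h^\nu}=0$.

Since $\delta g=O(r^\sigma)$ and $\delta\cos\xi=O(r)$,
\[
\delta u_L\;\vn\cdot(\vu'\times\vu)
=(\vn\cdot\hat\vk)(\vn\cdot\ve)\cos\xi\,(1+\cos\xi)^2(\delta g)^2+O(r^{1+\sigma}).
\]
The factor $\cos\xi\,(1+\cos\xi)^2$ has mean $1$ and degree $3$, while every
non-zero frequency of $(\delta g)^2$ exceeds $3$. Therefore
\[
\int H_{LTT}(r\vn)\,d\mu=\sum_j\lambda_j^{-2\sigma}A(\lambda_jr)+O(r^{1+\sigma}).
\]
Now $|A(s)|\le C\min(1,s^2)$ and $\lambda_{j+1}/\lambda_j\to\infty$. At
$r=R/\lambda_N$ the right side is thus $\lambda_N^{-2\sigma}(A(R)+o(1))$.
\end{proof}

\section{Conclusions}

The angle-averaged correlation of KTM is exactly the transfer term in the balance
of $\vu\cdot\om_r$, and the factor $15$ comes from the moment of inertia of a
ball. This gives the 2/15-law in forced anisotropic flow, with the error bound
\eqref{forced}. The local law needs the extra term in \eqref{main}, which
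vanishes on averaging over a periodic box and so could not appear in the box
averages of KTM. The corrected law follows from scaling alone when $\sigma>1/2$.
For $1/3<\sigma\le1/2$ we have assumed (M), and for $\sigma\le1/3$ also (I). Our
examples show that these assumptions cannot be omitted. We have not shown that
turbulent solutions satisfy them, nor that $h$ is non-zero in any flow that does.

Two remarks bear on measurements. First, the corrected law can be tested with
velocity data alone. For a smooth window $\phi$, the correction in \eqref{G} is
$-\frac1{30}\iint|\vu|^2\om_r\cdot\nabla\phi$, and \eqref{omr} gives $\om_r$
without any velocity gradient. Second, the error in Theorem~\ref{T4} is a
large-scale velocity multiplied by an anisotropic second-order structure
function. After division by $r^2$ it grows towards small scales, like $r^{-4/3}$
when $\sigma=1/3$. This is a plausible source of the scatter between directions
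that KTM found to persist at their smallest separations. It also warns that a set
of directions adequate at one Reynolds number need not be adequate at a higher
one.

\end{document}
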